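\documentclass[aps,prl,twocolumn]{revtex4}

\usepackage{amsmath,amssymb}

\begin{document}

\title{Disorder-Averaged Residual Energies after Slow Quantum Annealing}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For a given finite problem, linear quantum annealing over a time $\tau$
leaves a residual energy of order $1/\tau^2$. We prove that this law does
not survive an average over continuous disorder, and we find the law that
replaces it. For a random tight-binding chain and for random Ising models
on any connected graph, the mean residual energy is asymptotic to
$\tau^{-3/(2D-2)}$ times an explicit amplitude, where $D\ge3$ is the
largest distance between two configurations. The worst case is of order
$\tau^{-1/(2D-2)}$. Over all smooth monotone schedules, the supremum of
the decay exponent of the mean is $3/(2D-3)$. For a bond-diluted spin
glass in the thermodynamic limit, the residual energy per spin is at least
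$\exp(-C\sqrt{\ln\tau})$, and an upper bound of the same form holds below
the percolation threshold.
\end{abstract}

\maketitle

Many hard optimization problems amount to finding the ground state of a
disordered classical Hamiltonian. Quantum annealing attacks them by adding
a tunneling term and switching it off slowly \cite{Kadowaki,Farhi}. A
natural measure of its performance is the residual energy $\Delta E$, the
excess over the true minimum that remains after an annealing time $\tau$.
Since the method is meant for whole families of problems, one wants to
know $\Delta E$ on average and in the worst case.

Suzuki and Okada studied one sample of a random tight-binding chain and
one of a random Ising model. They found $\Delta E\sim1/\tau^2$ and traced
this law to the adiabatic theorem \cite{SO}. Morita improved it to
$1/\tau^{2m}$ with schedules whose first $m-1$ derivatives vanish at both
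ends \cite{Morita}, and infinitely flat schedules beat every power
\cite{Nenciu,Lidar}. The dependence of the adiabatic error on the minimum
gap is also under rigorous control \cite{JRS,Cunningham}. All these decay
laws set in at a time that depends on the sample and diverges as its gap
closes. For $N$ spins in a transverse field $\Gamma$, the gap is at least
of order $\Gamma^N$. This gives sufficient conditions for convergence
\cite{Somma,MN,Kimura}, but not the actual decay of the mean.

For large systems, Santoro \textit{et al.} argued from a cascade of
Landau-Zener transitions that the decay is logarithmic \cite{Santoro}.
Scaling arguments and numerics give logarithms for random ferromagnets too
\cite{Dziarmaga,Caneva,Kovacs}, while spin-glass data at intermediate
times are fitted by powers \cite{Xie}. Narrow avoided crossings at weak
field are a known obstacle \cite{Amin,AKR}, and free spins in excited
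states are known to produce them \cite{Boixo,King}. The idea that an
average over narrow crossings yields anomalous powers goes back to
Wilkinson \cite{Wilkinson}.

In this letter we determine the mean residual energy of both kinds of model
exactly to leading order, with no assumption on the gap. It is governed by
rare samples in which the ground state competes with a pair of neighboring
configurations at the opposite end of configuration space. We also find
the worst case and the best exponent that smooth schedules can approach,
and we treat diluted spin glasses of arbitrarily large size. To our
knowledge these laws are new. All of them are proved from the
Schr\"odinger equation.

Consider a connected graph whose $M$ vertices $x$ are the classical
configurations. Let $A$ be its adjacency matrix and $D$ its diameter. The
classical and tunneling Hamiltonians are
$\mathcal H_0=\sum_xE_x|x\rangle\langle x|$ and $\mathcal H_T=-\alpha A$
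with $\alpha>0$. The state starts in the ground state of $\mathcal H_T$
and obeys $i\,d\Psi/dt=\mathcal H\Psi$, where
\begin{equation}
 \mathcal H=s\mathcal H_0+(1-s)\mathcal H_T,\qquad s=f(t/\tau).
\end{equation}
A \emph{schedule} is a nondecreasing $C^2$ function $f(\theta)$ with
$f(0)=0$ and $f(1)=1$. We say that it has \emph{order} $m$ if it is a
polynomial and $1-f(\theta)\simeq f_*(1-\theta)^m$ as $\theta\to1$, with
$f_*>0$. The linear schedule has $m=f_*=1$, and Morita's polynomial
schedules provide every $m$.

We measure the $E_x$ from their minimum and sort them as
$0=e_0\le e_1\le e_2\le\cdots$, with multiplicity. Then
$\Delta E=\langle\Psi(\tau)|\mathcal H_0|\Psi(\tau)\rangle$. A bar denotes
the disorder average.

The first model is the open tight-binding chain of $N\ge4$ sites,
\begin{equation}
 \mathcal H_0=\sum_{i=1}^NV_i|i\rangle\langle i|,\quad
 A=\sum_{i=1}^{N-1}|i\rangle\langle i+1|+{\rm h.c.},
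 \label{eq:TB}
\end{equation}
with independent $V_i$ uniform on $[0,1]$. Here $D=N-1$. The second is the
Ising model of $N\ge3$ spins on any connected interaction graph,
\begin{equation}
 \mathcal H_0=-\sum_{\langle ij\rangle}J_{ij}\sigma^z_i\sigma^z_j
 -\sum_ih_i\sigma^z_i,\quad A=\sum_i\sigma^x_i,
 \label{eq:Ising}
\end{equation}
with independent $J_{ij}$ and $h_i$ uniform on $[-1,1]$. Its
configurations form a hypercube, and $D=N$. For a schedule of order $m$ we
put
\begin{equation}
 \nu=2D-3+\frac1m,\quad \gamma=\tau^{-1/\nu},\quad
 \kappa=m(\alpha f_*)^{1/m}.
\end{equation}
Note that $\nu>3$.

We now state four results, all for large $\tau$. In the first three, the
positive constants $c$ and $C$ depend on the model, on $\alpha$ and on
$f$, but not on the sample or on $\tau$.

(I) \emph{For a schedule of order $m$, every sample of either model,
degenerate or not, satisfies}
\begin{gather}
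 \Delta E\le C\gamma\,\Phi(e_1/\gamma,e_2/\gamma),\label{eq:I}\\
 \Phi(u_1,u_2)=\min\{u_1,u_1^{-\nu}u_2^{1-\nu}\}
 +\min\{1,u_2^{1-2\nu}\}.\nonumber
\end{gather}
\emph{The supremum of $\Delta E$ over all samples lies between
$c\tau^{-1/\nu}$ and $C\tau^{-1/\nu}$.}

For a fixed sample with $e_1>0$, eq.~(\ref{eq:I}) gives
$\Delta E\le C\tau^{-2}e_1^{-\nu}e_2^{1-\nu}$. This is the inverse-square
law of ref.~\cite{SO}, now expressed through two classical energies.

To state the main result, we call $(x,y,z)$ an \emph{extremal triple} if
$z$ is at distance $D$ from $x$ and $y$ is a neighbor of $z$. Let
\begin{equation}
 T=\sum_{\rm paths}\ \prod_{x'\ {\rm interior}}\frac1{E_{x'}-E_x},
 \label{eq:T}
\end{equation}
where the sum runs over the shortest paths from $x$ to $y$. Let $\Theta=1$
if all configurations outside the triple lie above $x$ in energy, and
$\Theta=0$ otherwise. Summing over extremal triples, we define
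\begin{equation}
 Z=\sum_{(x,y,z)}\overline{\delta(E_y-E_x)\,\delta(E_z-E_x)\,
 \Theta\,T^{-2\zeta}},\quad \zeta=\frac3\nu .
 \label{eq:Z}
\end{equation}

(II) \emph{For a schedule of order $m$ and either model, $0<Z<\infty$ and}
\begin{equation}
 \overline{\Delta E}=[1+o(1)]\,\frac{4\,\zeta!}{3(1-\zeta^2)}\,Z
 \left(\frac{\kappa}{\pi\tau}\right)^{\zeta},
 \label{eq:II}
\end{equation}
\emph{where $\zeta!=\int_0^\infty u^\zeta e^{-u}du$. For the chain,}
\begin{equation}
 Z=\frac{2\,(1+2\zeta)^{3-N}}{(1+2\zeta)(N-3)+1}.
 \label{eq:Zchain}
\end{equation}

The linear schedule thus has $\zeta=3/(2D-2)$. As $m\to\infty$ the exponent
rises only to $3/(2D-3)$, and no other schedule passes this limit.

(III) \emph{For every fixed schedule, polynomial or not, and either
model,}
\begin{equation}
 \overline{\Delta E}\ge c\,\tau^{-3/(2D-3)}.
 \label{eq:III}
\end{equation}

For large systems we place the model (\ref{eq:Ising}) on a box of $L^d$
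sites of the hypercubic lattice, and keep each bond independently with
probability $p$, where $0<p<1$. The fields are either random as above
($d\ge1$) or all zero ($d\ge2$). Let $p_c$ be the bond percolation
threshold.

(IV) \emph{With constants depending only on $d$, $p$ and $\alpha$, and for
all $L\ge\ln\tau$,}
\begin{align}
 \overline{\Delta E}/L^d&\ge e^{-C\sqrt{\ln\tau}}&&\text{for every }p,
 \label{eq:IVa}\\
 \overline{\Delta E}/L^d&\le e^{-c\sqrt{\ln\tau}}&&\text{for }p<p_c .
 \label{eq:IVb}
\end{align}
\emph{This holds for every schedule with $f'^2+|f''|\le\sqrt\tau$, even one
that depends on $\tau$ and on the sample.}

We prepare the proofs with three estimates. Write $\mathcal H=sK$, where
\begin{equation}
 K=\mathcal H_0-\Gamma A,\qquad \Gamma=\alpha(1-s)/s .
\end{equation}
Let $\lambda_0\le\lambda_1\le\cdots$ and $\psi_0,\psi_1,\dots$ be the
eigenvalues and eigenvectors of $K$, and let $g=\lambda_1-\lambda_0$. When
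$\lambda_k>\lambda_{k-1}$, let $P_k$ project on the $k$ lowest levels and
put $a_k(\Gamma)=\|(1-P_k)\Psi\|$. Then $a_k\le a_j$ for $j\le k$, and
\begin{equation}
 \Delta E=\sum_{k\ge1}d_k\,a_k(0)^2,\qquad d_k=e_k-e_{k-1},
 \label{eq:sum}
\end{equation}
where terms with $d_k=0$ are omitted.

The first estimate is adiabatic. With a prime for $d/d\theta$, define
$Y=X^\dagger-X$ by
\[
 X=\sum_{i<k\le j}
 \frac{|\psi_j\rangle\langle\psi_j|\mathcal H'|\psi_i\rangle\langle\psi_i|}
 {s^2(\lambda_j-\lambda_i)^2}.
\]
Then $[\mathcal H,Y]=P_k'$, so the propagator $U$ satisfies
$i\tau(U^\dagger P_kU)'=(U^\dagger YU)'-U^\dagger Y'U$. Over an interval
on which $\lambda_k>\lambda_{k-1}$, the change of $a_k$ therefore obeys
\begin{equation}
 |\delta a_k|\le\frac1\tau\Big(2\sup\|Y\|+\int\|Y'\|\,d\theta\Big).
 \label{eq:parts}
\end{equation}
For the ground state we shall also use the bound of Jansen, Ruskai and
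Seiler \cite{JRS}. In terms of the gap $G=sg$ of $\mathcal H$ it reads
\begin{equation}
 \tau a_1\le\sum_{\rm ends}\frac{\|\mathcal H'\|}{G^2}
 +\int\Big(\frac{\|\mathcal H''\|}{G^2}
 +\frac{7\|\mathcal H'\|^2}{G^3}\Big)d\theta ,
 \label{eq:JRS}
\end{equation}
where the interval runs from $0$ to the current time.

For polynomial schedules the integral in eq.~(\ref{eq:parts}) can be
removed by counting oscillations, in the spirit of Comparat
\cite{Comparat}. Eigenvalues and spectral projectors of a polynomial
family of symmetric matrices are semialgebraic functions of the
parameters, and so is $Y$. In a semialgebraic family of subsets of the
line, the number of components is uniformly bounded. The same holds for
the number of intervals of monotonicity in a family of functions
\cite{Dries}. Taking the $E_x$ as the parameters of the family, we get
$\int\|Y'\|d\theta\le C\sup\|Y\|$ for all samples.

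Between different eigenvectors $\mathcal H'$ acts as $-s\Gamma'A$. For
$\Gamma\le1$ we have $s\ge c$ and $|\Gamma'|\le C\Gamma^{1-1/m}$. On
intervals within $\Gamma\le1$ it follows that
\begin{equation}
 |\delta a_k|\le\frac C\tau\,\sup_\Gamma\ \Gamma^{1-1/m}
 \max_{i<k\le j}\frac{|\langle\psi_j|A|\psi_i\rangle|}
 {(\lambda_j-\lambda_i)^2}.
 \label{eq:adi}
\end{equation}

The second estimate bounds the gap by the method of paths
\cite{Diaconis,Jarret}. For $\Gamma>0$ the ground state $\psi=\psi_0$ is
positive. Since $\lambda_0\ge-\Gamma\|A\|$, its eigenvalue equation gives
\[
 \psi(x)\ge q_x\psi(x'),\qquad q_x=\frac{\Gamma}{E_x+\Gamma\|A\|}\le1,
\]
for every neighbor $x'$ of $x$. The ratio $R=\psi_1/\psi$ satisfies
\[
 g=\Gamma\sum_{{\rm edges}\ xx'}\psi(x)\psi(x')[R(x)-R(x')]^2 .
\]
Let $\psi$ be largest at $o$. For each $x\ne o$, choose a shortest path
from $o$ to $x$, and let $Q_x$ be the product of the $q$'s at its interior
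vertices. Iterating the inequality for $\psi$ from both ends shows that
every edge of this path has weight at least $\Gamma\psi(x)^2Q_x$ in the
sum for $g$. The Schwarz inequality then gives
$\psi(x)^2[R(x)-R(o)]^2\le Dg/(\Gamma Q_x)$. The left side sums to
$1+R(o)^2$, so
\begin{equation}
 g\ge\frac{\Gamma}{MD}\min_xQ_x
 \label{eq:path}
\end{equation}
on any connected graph.

In our two models, eq.~(\ref{eq:path}) gives $G\ge c$ for $\Gamma\ge1$,
and hence $a_1(1)\le C/\tau$. Now let $\Gamma\le1$. A path shorter than $D$
has $Q_x\ge c\Gamma^{D-2}$. If $x$ is at distance $D$ from $o$, then every
configuration lies on some shortest path between them. We can thus route
the path through one of the three lowest configurations other than $o$ and
$x$. In both cases
\begin{equation}
 g\ge c\,\frac{\Gamma^D}{e_2+\Gamma}\qquad(\Gamma\le1).
 \label{eq:gap}
\end{equation}
The denominator sharpens the usual bound $c\Gamma^D$, and it is what makes
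the exponents exact.

The third estimate is perturbative. Suppose that the energies in a set $S$
are at most $w/2$, that all others are at least $w$, and that
$\Gamma\|A\|\le w/8$. Let $K_S$ be the restriction of $K$ to $S$, with
eigenvalues $\mu_0\le\mu_1\le\cdots$. Then for $j<|S|$,
\begin{equation}
 0\le\mu_j-\lambda_j\le\frac{4\Gamma^2\|A\|^2}{w},\quad
 \big\|\psi_j|_{S^c}\big\|\le\frac{4\Gamma\|A\|}{w},
 \label{eq:pert}
\end{equation}
and the remaining levels are higher by at least $w/4$. Indeed
$K_S\le5w/8$, while $K_{S^c}$ and $\lambda_{|S|}$ are at least $7w/8$. The
first bound follows from the min-max principle and
$K\ge(K_S-4\Gamma^2\|A\|^2/w)\oplus(K_{S^c}-w/4)$. The second follows from
the eigenvalue equation on $S^c$.

We now prove eq.~(\ref{eq:I}). For $\Gamma$ above any fixed multiple of
$e_2$, eq.~(\ref{eq:gap}) gives $g\ge c\Gamma^{D-1}$. Then
eq.~(\ref{eq:adi}) gives
\begin{equation}
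 a_1(\Gamma)\le C\tau^{-1}\Gamma^{-\nu}\qquad(ce_2\le\Gamma\le1).
 \label{eq:early}
\end{equation}
Suppose that $d_j>0$ and $d_j\ge e_2/M$. We use $a_j\le a_1$ and
eq.~(\ref{eq:early}) at $\Gamma=cd_j$, with $c$ small. Below this field
$\lambda_j-\lambda_{j-1}\ge d_j/2$, so eq.~(\ref{eq:adi}) adds at most
$C/(\tau d_j^2)$. Thus $a_j(0)\le C\tau^{-1}d_j^{-\nu}$.

For $k\ge2$ there is a $j\le k$ with $d_j\ge e_k/k$. Therefore
\begin{equation}
 a_k(0)\le\min\{1,C(\gamma/e_k)^\nu\}\qquad(k\ge2).
 \label{eq:high}
\end{equation}
These terms of eq.~(\ref{eq:sum}) are covered by the second term of
$\Phi$. The term $k=1$ is covered by the first, once we show that
\begin{equation}
 \tau a_1(0)\le Ce_2\,(e_1e_2)^{-(\nu+1)/2}.
 \label{eq:a1}
\end{equation}

If $e_1\ge e_2/2$, this is the case $j=1$ above. Otherwise we use
eq.~(\ref{eq:early}) down to $\Gamma=ce_2$, which contributes
$Ce_2^{-\nu}$ to $\tau a_1$. Below that field we apply
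eq.~(\ref{eq:pert}) to the two lowest configurations, with $w=e_2$. If
they are neighbors, then
$g\ge(e_1^2+4\Gamma^2)^{1/2}-C\Gamma^2/e_2\ge ce_1$, and
eq.~(\ref{eq:adi}) contributes $Ce_1^{-2}$. Both contributions are within
the bound (\ref{eq:a1}).

If they are not neighbors, eq.~(\ref{eq:pert}) gives
\[
 g\ge e_1-C\Gamma^2/e_2,\qquad
 |\langle\psi_1|A|\psi_0\rangle|\le C\Gamma/e_2 .
\]
Put $\hat\Gamma=\max\{\Gamma,\sqrt{e_1e_2}\}$. We use the first inequality
for $\Gamma\le c\sqrt{e_1e_2}$ and eq.~(\ref{eq:gap}) otherwise, and find
$g\ge c\hat\Gamma^D/e_2$ throughout. The supremum in eq.~(\ref{eq:adi}) is
then at most $Ce_2\hat\Gamma^{-\nu-1}+Ce_2^{-2}$, where the last term comes
from $j\ge2$. This proves eqs.~(\ref{eq:a1}) and (\ref{eq:I}). Since
$\Phi\le2$ for $u_1\le u_2$, we also have $\Delta E\le C\gamma$. The
matching lower bound will be obtained along with (II).

To prove (II), we split the average according to the ordered triple of
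configurations that carries $e_0$, $e_1$ and $e_2$. The two energy
differences in a triple are independent linear forms in the random
parameters. For the Ising model this is seen from the field terms, because
three vertices of a cube are never collinear. We can therefore take as
linear coordinates $e_1=\gamma u_1$, $e_2=\gamma u_2$ and a point $\xi$ of
the subspace $\Pi$ on which both forms vanish. The volume element is
proportional to $\gamma^2du_1du_2\,d\xi$, and $\xi$ is bounded.

For $u_2\ge1$ we have
\[
 \int_0^{u_2}\Phi\,du_1\le Cu_2^{-2(\nu-1)/(\nu+1)}+u_2^{2-2\nu},
\]
which is integrable because $\nu>3$. By eq.~(\ref{eq:I}) and dominated
convergence, it suffices to find the limit of $\Delta E/\gamma$ at fixed
$\xi$ and $0<u_1<u_2$. While we do so, constants may depend on these
values.

Only points $\xi$ at which the triple consists of ground states
contribute. Let $S$ be the set of all ground states at $\xi$. Apart from a
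null set of $\xi$, which includes the boundary of the parameter region,
the members of $S$ are degenerate throughout $\Pi$. For the chain this
forces $|S|=3$.

For the Ising model it forces $S$ to lie in the plane through the triple.
Two of the spins serve as coordinates on this plane, so $|S|\le4$. If
$|S|=4$, every other spin is an affine function of these two with values
$\pm1$. It is then constant or equal to one of them up to sign. Hence $S$
is generated by flipping two disjoint sets of spins. The energy differences
within $S$ are linear combinations of the two forms, with coefficients
fixed by the field terms, so the energies of the two flips add exactly.

Put $\Gamma=\gamma v$ and $\epsilon=\gamma^{2D-4}$. The matrix
$k(v)=K_S/\gamma$ does not depend on $\gamma$. By eq.~(\ref{eq:pert}), its
eigenvalues are the lowest ones of $K/\gamma$ up to $O(\gamma)$, for
bounded $v$. At $v=\Lambda\ge u_2$, eq.~(\ref{eq:early}) gives
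$a_1\le C\Lambda^{-\nu}$, and $\Lambda$ is arbitrary. By
eq.~(\ref{eq:adi}), $a_j$ changes by $O(\epsilon)$ on any compact interval
where the corresponding gap of $k(v)$ is open. By eq.~(\ref{eq:high}), the
levels outside $S$ contribute $O(\tau^{-2})=o(\gamma)$ to
eq.~(\ref{eq:sum}). Consequently $\Delta E/\gamma\to0$ whenever the lowest
eigenvalue of $k(v)$ is simple for all $v\ge0$.

This covers $|S|=4$, where $k(v)$ describes two independent two-level
systems, each with unequal diagonal entries. It covers a triple without
edges, where $k(v)$ is constant, and a connected triple, by the
Perron-Frobenius theorem. It also covers a triple with one edge if that
edge contains the lowest configuration.

In the only remaining case, the lowest configuration $x$ is isolated in
$S$. The other two are neighbors $y$ and $z$, at distances $r$ and $r+1$
from $x$, where $2\le r\le D-1$. Write their energies as $\gamma u_y$ and
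$\gamma u_z$. The lower eigenvalue $\mu(v)$ of this pair in $k(v)$ crosses
zero once, at $v_*=\sqrt{u_yu_z}$. There its normalized eigenvector
$(\chi_y,\chi_z)$ satisfies
\begin{equation}
 \frac{\chi_y}{\chi_z}=\rho\equiv\sqrt{\frac{u_z}{u_y}},\qquad
 \frac{d\mu}{dv}=-2\chi_y\chi_z .
 \label{eq:slope}
\end{equation}
The upper level of the pair never meets the other two, so $a_2\to0$
uniformly for bounded $v$. Moreover $a_1\to0$ before a small fixed window
around $v_*$, and $a_1$ changes by $o(1)$ after it.

We compute the gap in this window. For $\lambda$ near zero, eliminating
$S^c$ from the eigenvalue equation of $K/\gamma$ leaves the matrix
\[
 k(v)-\gamma v^2A_{SS^c}(K_{S^c}-\gamma\lambda)^{-1}A_{S^cS}.
\]
Expand the inverse in powers of $\Gamma A$. The $xy$ element is
$-\gamma^{r-1}v^r[T+O(\gamma)]$, with $T>0$ given by eq.~(\ref{eq:T}) at
$\xi$. The $xz$ element is $O(\gamma^r)$. Eliminating the upper level of
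the pair as well, we obtain
\begin{equation}
 (\lambda-F_1)(\lambda-F_2)=[1+O(\gamma)]\,(\gamma^{r-1}v^rT\chi_y)^2 .
 \label{eq:secular}
\end{equation}
Here $F_1=O(\gamma)$, $F_2=\mu(v)+O(\gamma)$ and
$\partial F_j/\partial\lambda=O(\gamma)$.

Let $l_j(v)$ solve $\lambda=F_j$. Since
$\lambda-F_j=[1+O(\gamma)](\lambda-l_j)$, eq.~(\ref{eq:secular}) also holds
with $l_j$ in place of $F_j$. It has one root below both $l_j$ and one
above both. The continuous function $l_1-l_2$ tends uniformly to $-\mu$,
so it vanishes at a point tending to $v_*$. The minimum gap of $K/\gamma$
is therefore
\begin{equation}
 [2+o(1)]\,\gamma^{r-1}v_*^rT\chi_y .
 \label{eq:mingap}
\end{equation}
If $r<D-1$, eq.~(\ref{eq:adi}) bounds the change of $a_1$ in the window by
$C\gamma^{2D-2-2r}\to0$. Only extremal triples survive.

For $r=D-1$ we justify the Landau-Zener formula by a matching argument of
the kind used in refs.~\cite{Hagedorn,Joye}. Introduce a new time by
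$d\tilde t=\epsilon s\gamma\,dt$. Then
$i\epsilon\,d\Psi/d\tilde t=(K/\gamma)\Psi$. In the window,
$dv/d\tilde t\to-\kappa v^{1-1/m}$ together with its derivatives. The
contour integral for $P_2$ shows that $P_2$ and $P_2K/\gamma$ have
derivatives bounded uniformly in $\gamma$.

Choose a real orthonormal basis of the range of $P_2$ by parallel
transport. The derivatives of the basis vectors are orthogonal to this
range. The two components of $\Psi$ therefore follow a two-level equation
up to an error $C\sup a_2\to0$. Apart from its trace, the two-level
Hamiltonian is $b_1\sigma^x+b_2\sigma^z$, with $b=(b_1,b_2)$ bounded in
$C^2$ and $2|b|\to|\mu|$.

Place $\tilde t=0$ at the minimum of $|b|$, where $b$ is orthogonal to
$db/d\tilde t$. Every subsequence of $b$ has a further subsequence
converging in $C^1$. Hence eqs.~(\ref{eq:slope}) and (\ref{eq:mingap})
give, at $\tilde t=0$,
\begin{align*}
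 |b|^2/\epsilon&\to\beta_0=v_*^{2D-2}T^2\chi_y^2,\\
 |db/d\tilde t|&\to\beta_1=\kappa v_*^{1-1/m}\chi_y\chi_z .
\end{align*}
In a small enough window, Taylor's formula gives $|b|\ge c|\tilde t|$.

Apply eq.~(\ref{eq:parts}) to the two-level system, with $\epsilon$ in
place of $1/\tau$. Here $\|Y\|\le C\tilde t^{-2}$ and
$\|Y'\|\le C|\tilde t|^{-3}$. The regions
$|\tilde t|\ge\Lambda\sqrt\epsilon$ thus change the excitation amplitude
by at most $C/\Lambda^2$. Between them we use the time
$\tilde t/\sqrt\epsilon$. After a rotation of the basis, the Hamiltonian
converges uniformly to
$\sqrt{\beta_0}\,\sigma^x+\beta_1(\tilde t/\sqrt\epsilon)\sigma^z$. As
$\Lambda\to\infty$, its transition probability tends to the Landau-Zener
value $e^{-\pi\beta_0/\beta_1}$ \cite{Zener}. We let $\gamma\to0$ first and
then $\Lambda\to\infty$, and conclude that
\begin{equation}
 \frac{\Delta E}{\gamma}\to\min\{u_y,u_z\}\,
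 \exp\Big(-\frac{\pi T^2}{\kappa}\rho\,v_*^\nu\Big).
 \label{eq:LZ}
\end{equation}

The two orderings of $y$ and $z$ together fill the quadrant $u_y,u_z>0$.
We substitute $u_y=v_*/\rho$ and $u_z=v_*\rho$, with Jacobian $2v_*/\rho$.
Integration of eq.~(\ref{eq:LZ}) over $v_*$ leaves
\[
 \frac{2\,\zeta!}{3}\Big(\frac{\kappa}{\pi T^2}\Big)^\zeta
 \int_0^\infty\min\{\rho,\rho^{-1}\}\,\rho^{-1-\zeta}d\rho ,
\]
and the last integral equals $2/(1-\zeta^2)$. Since
$\gamma^3=\tau^{-\zeta}$, the integral over $\xi$ gives
eq.~(\ref{eq:II}).

The chain has two extremal triples, $(1,N-1,N)$ and its mirror image. For
the first, $T^{-1}=\prod_{i=2}^{N-2}(V_i-V_1)$. Thus
\[
 Z=2\int_0^1dV_1\Big[\frac{(1-V_1)^{1+2\zeta}}{1+2\zeta}\Big]^{N-3},
\]
which is eq.~(\ref{eq:Zchain}).

For the Ising model $Z$ is finite because $T\ge c$. To see that $Z>0$, take
a spanning tree with a leaf $i$ attached to $j$. Set
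$J_{ij}=h_i=-h_j=1/4$, give the other tree bonds the value $3/4$, and set
all remaining parameters to zero. The ground states are all up, all down,
and all down except $i$. They form an extremal triple, and every other
energy is at least $1$. We call this point $\xi_0$. For the chain, let
$\xi_0$ have $V_1=V_{N-1}=V_N=1/4$ and all other $V_i=3/4$. A neighborhood
of $\xi_0$ in $\Pi$ contributes positively to $Z$, which completes (II).
Equation (\ref{eq:LZ}) at $\xi_0$ gives samples with
$\Delta E\ge c\gamma$, which completes (I).

The lower bounds in (III) and (IV) rest on the same three configurations.
On a graph with $\|A\|\le n$, we call a sample an $\eta$-\emph{trap} if
$E_x=0$, two neighbors $y$ and $z$ have energies in $[\eta,3\eta]$, and all
other energies are at least $1/4$. We denote by $r\ge2$ the distance from
$x$ to the pair, and always take $n^2\eta\to0$. Equation (\ref{eq:pert})
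with $w=1/4$ gives $\lambda_0\le3\eta-\Gamma$ and
$\lambda_1\ge-16n^2\Gamma^2$. Hence
\begin{equation}
 g\ge\Gamma/2\qquad\text{for }10\eta\le\Gamma\le1/(80n^2).
 \label{eq:trapgap}
\end{equation}

For $\Gamma\le10\eta$, let $\phi$ be the ground state of $K$ with $y$ and
$z$ deleted, so that $\phi=|x\rangle$ at $\Gamma=0$. Its eigenvalue
$\lambda_\phi$ lies in $[-16n^2\Gamma^2,0]$, and its gap exceeds $1/8$.
Thus $\|d\phi/d\Gamma\|\le8n$. Let $\hat P$ project on the configurations
outside the triple. Then
\[
 \hat P\phi=\phi(x)\sum_{j\ge1}
 \big[\Gamma(\mathcal H_0-\lambda_\phi)^{-1}\hat PA\big]^j|x\rangle .
\]
The $j$th term has norm at most $(4n\Gamma)^j$, and it reaches a neighbor
of the pair only if $j\ge r-1$. Therefore
\begin{equation}
 \|(K-\lambda_\phi)\phi\|\le(4n\Gamma)^r .
 \label{eq:quasi}
\end{equation}

At $\Gamma=10\eta$ we have $\lambda_\phi-\lambda_0\ge\Gamma/2$, so
eq.~(\ref{eq:quasi}) gives $|\langle\phi|\psi_0\rangle|\le Cn^2\eta$. The
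overlap $\Omega=|\langle\phi|\Psi\rangle|$ is thus at most $a_1+o(1)$ at
that moment. Afterwards the Schr\"odinger equation gives
\begin{equation}
 |d\Omega/dt|\le8n\,|d\Gamma/dt|+(40n\eta)^r .
 \label{eq:freeze}
\end{equation}
If $\Omega\le1/2$ at the end, then $\Delta E\ge3\eta/4$.

To prove (III), put $r=D-1$ and $\eta=(\delta/\tau)^{1/(2r-1)}$ with a small
constant $\delta$. Let $\xi$ range over a small fixed neighborhood of
$\xi_0$, and let $E_y,E_z\in[\eta,3\eta]$. These samples are $\eta$-traps,
and their probability is at least $c\eta^2$. By eqs.~(\ref{eq:path}) and
(\ref{eq:trapgap}), $G\ge c(1-s)$ for $\Gamma\ge10\eta$. Since
$f'^2d\theta\le C\,ds$, eq.~(\ref{eq:JRS}) gives
$a_1(10\eta)\le C/(\tau\eta^2)\to0$.

Let $\lambda_{\rm p}$ be the lowest eigenvalue of $K$ with $x$ deleted. We
call a field $\Gamma\le10\eta$ resonant if
$|\lambda_{\rm p}-\lambda_\phi|\le\Lambda\eta^r$, with a large constant
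$\Lambda$. The resonant set is semialgebraic, so it has at most $C$
components. Raise $E_y$ and $E_z$ together at fixed $\xi$. By the
Hellmann-Feynman formula and eq.~(\ref{eq:pert}),
$\lambda_{\rm p}-\lambda_\phi$ grows at the rate $1+O(\eta^2)$. A given
field is therefore resonant for a fraction at most $C\Lambda\eta^{r-1}$ of
these samples. By Markov's inequality, at least half of them spend a time
at most $C\Lambda\eta^{r-1}\tau$ in resonance. During this time $\Omega$
changes by at most $C\Lambda\delta+o(1)$, by eq.~(\ref{eq:freeze}).

Off resonance, we use the interlacing
$\lambda_0\le\lambda_{\rm p}\le\lambda_1$ and the bound
$\lambda_2\ge\eta/2$ from eq.~(\ref{eq:pert}). They show that all
eigenvalues but one are farther than $\Lambda\eta^r$ from $\lambda_\phi$.
By eq.~(\ref{eq:quasi}), the projector $P$ on the remaining level is within
$C/\Lambda$ of $|\phi\rangle\langle\phi|$. It is hence within
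$C/\Lambda+o(1)$ of the constant $|x\rangle\langle x|$. Being
semialgebraic in $\Gamma$, it has total variation at most $C/\Lambda+o(1)$
on each nonresonant interval. Since $(U^\dagger PU)'=U^\dagger P'U$ and
$\Gamma$ is monotone, this variation bounds the change of $\|P\Psi\|$. The
final overlap thus satisfies
\[
 \Omega\le C/\Lambda+C\Lambda\delta+o(1).
\]
We choose $\Lambda$ large and then $\delta$ small, so that $\Omega\le1/2$.
Then $\overline{\Delta E}\ge c\eta^3$, which is eq.~(\ref{eq:III}).

We turn to (IV), where constants must not depend on the number of spins.
The connected clusters of the diluted lattice evolve independently, and
$\Delta E$ is the sum of their nonnegative contributions. For a cluster of
$n$ spins, $\|\mathcal H_0\|\le Cn$ and $\|A\|=n$. Equation
(\ref{eq:path}) gives
\begin{equation}
 G\ge[c(1-s)/n]^n .
 \label{eq:cluster}
\end{equation}
As long as $G\ge G_0$, where $G_0\le1$, eq.~(\ref{eq:JRS}) gives
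\begin{equation}
 a_1\le Cn^2\tau^{-1/2}G_0^{-3}.
 \label{eq:clustera}
\end{equation}
We set $\ell=\sqrt{\ln\tau}$ and $\eta=e^{-\ell}$.

For the upper bound, consider first $n\le\ell/10$. At $s=1-\eta$,
eqs.~(\ref{eq:cluster}) and (\ref{eq:clustera}) give
$a_1\le\tau^{-1/5+o(1)}$. The energy then exceeds the instantaneous ground
energy by at most $Cna_1^2$. Each of these two energies changes by at most
$Cn\eta$ during the rest of the annealing. Such a cluster therefore
contributes at most $Cn\eta$, and any cluster contributes at most $Cn$.
For $p<p_c$, a given site belongs to a cluster of more than $\ell/10$ sites
with probability at most $e^{-c\ell}$ \cite{Grimmett}. This proves
eq.~(\ref{eq:IVb}).

For the lower bound, let $n$ be the even integer in $[6\ell,6\ell+2)$.
Suppose that a cluster of $n$ spins is an $\eta$-trap with $r\ge2\ell$. By
eqs.~(\ref{eq:trapgap}) and (\ref{eq:cluster}), for $\Gamma\ge10\eta$,
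\[
 G\ge\min\{c\eta,(c/n^3)^n\}=\tau^{-o(1)} .
\]
Hence $a_1(10\eta)\to0$. By eq.~(\ref{eq:freeze}), $\Omega$ subsequently
grows by at most $80n\eta+\tau(40n\eta)^{2\ell}=o(1)$. The cluster thus
contributes at least $3\eta/4$, whichever admissible schedule is used. It
remains to find such clusters with probability at least $c^n\eta^2$ per
site.

With random fields we take a path of $n$ spins with bonds
$J_1,\dots,J_{n-1}$. Put $B_j=h_1+\dots+h_j$, a change of variables with
unit Jacobian. Summation by parts shows that, relative to the all-up
state, a domain wall on bond $j$ costs $2(J_j-B_j\sigma_j^z)$, and
$\sigma^z_n=-1$ costs $2B_n$. We require
\begin{gather*}
 J_1\in[\tfrac18,\tfrac14],\quad J_1-B_1\in[0,\tfrac\eta2],\quad
 B_n\in[\tfrac\eta2,\eta],\\
 J_j\in[\tfrac34,1],\quad B_j\in[0,\tfrac14]\qquad(1<j<n).
\end{gather*}
This is an $\eta$-trap with $r=n-1$. Here $x$ is all up, $z$ is all down,
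and $y$ is all down except the first spin.

At zero field we take a ring of $n$ spins around a lattice rectangle, with
$-J_1\in[\frac14,\frac12]$. We let $J_{n/2}$ and $J_{n/2+1}$ exceed $|J_1|$
by amounts in $[\eta/2,\eta]$, and let all other bonds lie in
$[\frac34,1]$. The state stays even under the global flip of the ring. We
may therefore identify opposite configurations, and
eq.~(\ref{eq:cluster}) still holds on the resulting graph. A configuration
is now an odd set of violated bonds, each costing $2|J_j|$. The sets
$\{1\}$, $\{n/2\}$ and $\{n/2+1\}$ form an $\eta$-trap with $r=n/2-1$.

In both constructions all other bonds touching the $n$ sites must be
absent. The total probability is at least $c^n\eta^2$, and there are at
least $(L/2)^d$ positions. Hence
$\overline{\Delta E}/L^d\ge c^n\eta^3\ge e^{-C\ell}$, which proves
eq.~(\ref{eq:IVa}).

We note that eq.~(\ref{eq:II}) is compatible with the numerical results of
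ref.~\cite{SO}. Almost every sample eventually obeys the inverse-square
bound. At each $\tau$, however, a fraction of order $\gamma^2$ of the
samples retains an energy of order $\gamma$, and these dominate the mean.
For a chain of twenty sites, the size used there, linear annealing gives
$\zeta=1/12$. For nine Ising spins it gives $\zeta=3/16$, and no schedule
gives more than $1/5$. Continuity of the disorder matters here, since a
$\pm J$ model of fixed size has only finitely many samples. The results
are asymptotic, and they require $\gamma\ll1$. Short chains are therefore
the natural place for a numerical test.

Finally we return to the logarithmic law of ref.~\cite{Santoro}. In a
diluted system, clusters of every size occur, and a cluster of $n$ spins
has an exponent of order $1/n$. Below $p_c$ their combined decay is slower
than every power of $1/\tau$ and faster than every power of $1/\ln\tau$.
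Neither of the two proposed laws holds there. Above $p_c$,
eq.~(\ref{eq:IVa}) still excludes every power law, but the infinite
cluster may relax more slowly still. Our lower bound uses isolated
clusters, as in Griffiths' argument for dilute magnets \cite{Griffiths}.
The law for the undiluted spin glass in the thermodynamic limit remains
open.

\end{document}
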